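\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Pf}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\oct}{\mathbb{O}}
\newcommand{\Oo}{\mathsf{O}}
\newcommand{\Ee}{\mathsf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

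\begin{center}
{\large\bf Optimal modular factorizations in the Weyl group of ${\rm E}_{10}$}

\vspace{8mm}
\textbf{Abstract}\\[3mm]
\parbox{11.5cm}{\footnotesize
Kleinschmidt, Nicolai and Palmkvist realized the even Weyl group $W^+({\rm E}_{10})$ by nested products of $2\times2$ octavian matrices. Their products come from the Euclidean algorithm and have unbounded length. We prove that every element of $W^+({\rm E}_{10})$ is a nested product of eight octavian matrices, each with commuting entries and determinant one. It thus acts on the octonionic upper half plane as a composition of eight fractional linear transformations. Seven matrices suffice to represent every coset of $W^+({\rm E}_9)$. Both numbers are best possible. For the real Lorentz group the optimal number is seven, so integrality costs exactly one factor.}
\end{center}

\tableofcontents

\section{Introduction}

Feingold and Frenkel \cite{FF} identified ${\rm PSL}(2,\Z)$ with the even Weyl group of a hyperbolic Kac-Moody algebra of rank three. Feingold, Kleinschmidt and Nicolai \cite{FKN} extended this to the other normed division algebras. Their largest example is
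\begin{align}
\Gamma\equiv W^+({\rm E}_{10})\cong{\rm PSL}(2,\Oo),
\end{align}
where $\Oo$ is the ring of integer octonions, or octavians. Since $\Oo$ is not associative, the right hand side has to be read as a group of \emph{nested} transformations
\begin{align}\label{nested}
X\mapsto M_1\big(\cdots(M_kXM_k^\dagger)\cdots\big)M_1^\dagger
\end{align}
of Hermitian matrices. The factors cannot in general be merged, and one would like to know how many of them are needed.

Kleinschmidt, Nicolai and Palmkvist \cite[section 5]{KNP} gave an explicit realization of $\Gamma$. They described the affine subgroup $\Gamma_\infty\equiv W^+({\rm E}_9)$ in octavian terms and showed that
\begin{align}\label{KNP}
\Gamma=\bigcup_{a,c}w_{a,c}\,\Gamma_\infty,\qquad
w_{a,c}=t_{q_1}s_{-1}\cdots t_{q_{n+1}}s_{-1}u_{r_n}.
\end{align}
Here $(a,c)$ runs over the right coprime pairs of octavians, the $t_{q_i}$ are translations by the quotients in the Euclidean algorithm for $(a,c)$, $s_{-1}$ is the inversion, and $u_{r_n}$ is a rotation. No choice of quotients keeps the length of these words bounded. Otherwise $\Gamma$ would be a product of finitely many cyclic groups, whereas a subgroup of finite index in $\Gamma$ maps onto a non-abelian free group \cite{NV}. The length with respect to all Weyl reflections is unbounded as well \cite{Du}.

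In this paper we replace (\ref{KNP}) by a realization of bounded length, and we find the best bound. Let $\cB$ be the set of transformations $X\mapsto MXM^\dagger$, where $M$ is an octavian matrix with commuting entries and determinant one. Every factor of $w_{a,c}$ lies in $\cB$. Our main result, Theorem~\ref{main}, states that
\begin{align}\label{result}
\boxed{\;\Gamma=\cB^7\,\Gamma_\infty=\cB^8,\qquad
\Gamma\neq\cB^6\,\Gamma_\infty,\qquad\Gamma\neq\cB^7.\;}
\end{align}
No automorphisms of the octavians are needed as additional factors. The theorem also determines the length of each individual element, up to an error of two, from the rank of a linear map.

The matrices that we use were singled out over the real octonions by Manogue and Schray \cite{MS} and Manogue and Dray \cite{MD}. They showed that nested matrices with commuting entries and determinant $\pm1$ generate the Lorentz group in ten dimensions. According to \cite{MD}, these are precisely the Lorentz transformation matrices that act compatibly on vectors and spinors. Our lower bounds hold for this whole class. For the compact group ${\rm SO}(8)$ it is known that seven octonionic bimultiplications suffice \cite[chapter 8]{CS}, and a reflection argument gives the same number for ${\rm SO}_0(1,9)$ (Proposition~\ref{real}). That argument divides by norms, so it gives no bound over the integers. The bounded generation theorem of \cite{ER} for integral orthogonal groups requires Witt index at least two, whereas here the index is one. We know of no earlier uniform bound on the length of (\ref{nested}) over $\Oo$.

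Our method is modelled on the factorization of isometries into reflections over a field. We use a variant of the bilinear form of Wall \cite{Wall}, and, as in the theorem of Scherk \cite{Scherk}, the difficulty is to avoid totally singular subspaces; see \cite{MP} for a modern account. We replace the reflections by integral matrices whose existence requires only that two rational integers be coprime. The totally singular subspaces must then be avoided modulo all primes at once.

Section~\ref{sec:setup} fixes the notation and contains the statement of the theorem. We develop the reduction algorithm in section~\ref{sec:red} and derive the upper bounds from it in section~\ref{sec:upper}. The lower bounds are proved in section~\ref{sec:lower}. Two lemmas on congruences are deferred to the appendix.

\section{Octavian matrices and modular transformations}\label{sec:setup}

\subsection{The root lattice of ${\rm E}_{10}$}

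We follow the conventions of \cite{KNP}, except that our bilinear form is twice theirs. Let $V=H_2(\oct)$ be the space of Hermitian $2\times2$ octonionic matrices, with
\begin{align}
q(X)=-\det X,\qquad \ip XY=q(X+Y)-q(X)-q(Y).
\end{align}
We identify $x\in\oct$ with $\smat0x{\bar x}0$ and put $\delta=\smat{-1}000$, $\delta'=\smat0001$. Then
\begin{align}
X=\alpha\delta+\gamma\delta'+x\quad\Rightarrow\quad
q(X)=|x|^2+\alpha\gamma,\qquad\ip X\delta=\gamma .
\end{align}
The lattices $\Oo$ and $\Lambda=\Z\delta+\Z\delta'+\Oo$ are the even unimodular root lattices of ${\rm E}_8$ and ${\rm E}_{10}$. The group $\Gamma$ is the full stabilizer of $\Lambda$ in ${\rm SO}_0(1,9)$ \cite[section 5.10]{Kac}. For $q(y)\ne0$ we write $w_y(X)=X-\ip Xy\,y/q(y)$ for the reflection in $y$. In particular, $w_\theta$ is the reflection in the highest root $\theta=1$ of ${\rm E}_8$.

The stabilizer of $\delta$ in $\Gamma$ is $\Gamma_\infty=\cT\rtimes W^+({\rm E}_8)$, where $\cT=\{t_\mu:\mu\in\Oo\}$ is the group of translations. For any $\mu\in\oct$, the translation $t_\mu$ is the map $X\mapsto T_\mu XT_\mu^\dagger$ with $T_\mu=\smat1\mu01$. It satisfies
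\begin{align}\label{transl}
t_\mu t_{\mu'}=t_{\mu+\mu'},\qquad t_\mu\delta=\delta,\qquad
t_\mu x=x-\ip x\mu\,\delta\quad(x\in\oct).
\end{align}
Left multiplication $L_a$ by a unit octavian $a$ belongs to $W^+({\rm E}_8)$.

A central role will be played by
\begin{align}
I={\rm Im}\,\oct\subset V,\qquad \Ee=I\cap\Oo,\qquad\Lambda_0=H_2(\Z)=\Lambda\cap I^\perp .
\end{align}
The lattice $\Ee$ is the root lattice of ${\rm E}_7$. We also fix the unit octavians
\begin{align}
j=e_1,\qquad\zeta=\tfrac12(1+e_2+e_3+e_6),
\end{align}
which satisfy $j^2=-1$, $\zeta^2=\zeta-1$ and ${\rm Re}(j\zeta)=0$. The vector $\nu_0=2\zeta-1$ lies in $\Ee$, has $q(\nu_0)=3$, and is congruent to $1$ modulo $2\Oo$. Since $\Ee/2\Ee$ is the orthogonal complement of $1$ in $\Oo/2\Oo$, the class of $\nu_0$ spans the radical of the bilinear form on $\Ee/2\Ee$.

\subsection{Matrices with commuting entries}

An octonionic matrix $M=\smat abcd$ is called \emph{complex} if its entries commute, that is, if they lie in a subalgebra $\K\subset\oct$ isomorphic to $\mathbb C$. For such a matrix we put
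\begin{align}
[M]X=MXM^\dagger .
\end{align}
This is unambiguous, because $\K$ and one further octonion generate an associative algebra. For the same reason $[MM']=[M][M']$ if $M$ and $M'$ have entries in the same $\K$.

The point $z=u+i\tau$ of the octonionic upper half plane ($u\in\oct$, $\tau>0$) corresponds to $X=\tau^{-1}\smat{|u|^2+\tau^2}u{\bar u}1$. If $\det M=1$, then $[M]$ acts on it by the fractional linear transformation
\begin{align}\label{flt}
z\mapsto\frac{(au+b)\overline{(cu+d)}+a\bar c\,\tau^2+i\tau}{|cu+d|^2+|c|^2\tau^2}.
\end{align}
This is the formula that \cite{KNP} obtain in the quaternionic case.

Still for $\det M=1$, the action on columns $\psi\in\oct^2$ is compatible with the action on $V$ \cite{MS,MD}:
\begin{align}\label{compat}
(M\psi)(M\psi)^\dagger=[M](\psi\psi^\dagger).
\end{align}
Indeed, both are actions of ${\rm SL}(2,\K)$. On the generators $T_\mu$ and $\smat0{-1}10$ the identity follows from $(\mu y)\bar y=\mu|y|^2$ and $\ip x{\mu y}=\ip{x\bar y}\mu$.

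We have $V=H_2(\K)\oplus\K^\perp$, where $\K^\perp$ is a hyperplane in $I$, and every hyperplane in $I$ arises from some $\K$. For $x\in\K^\perp$ and $a\in\K$ we have $\bar x=-x$ and $x\bar a=ax$, which gives $[M]x=(\det M)x$. On $H_2(\K)$ we have the usual covering of ${\rm SO}_0(1,3)$ by ${\rm SL}(2,\mathbb C)$. Hence the $[M]$ with $M\in{\rm SL}(2,\K)$ form exactly the pointwise stabilizer of $\K^\perp$ in ${\rm SO}_0(1,9)$. This leads us to define, for $g\in{\rm SO}_0(1,9)$,
\begin{align}
r(g)=\dim\,(g-1)I\ \le\ 7 .
\end{align}
It is the codimension in $I$ of the space of vectors fixed by $g$, so that
\begin{align}\label{subadd}
r(gg')\le r(g)+r(g').
\end{align}
Recall that $\cB$ consists of the $[M]$ with $M$ complex, octavian and of determinant one.

\begin{lemma}\label{rankone}
$\cB=\{g\in\Gamma: r(g)\le1\}$.
\end{lemma}

\Pf An element of $\cB$ and its inverse map $\Lambda$ to itself, so it lies in $\Gamma$, and it has $r\le1$. Conversely, let $g\in\Gamma$ with $r(g)\le1$. Then $g=[M]$ with $M\in{\rm SL}(2,\K)$ for some $\K$, and we must show that $M$ is octavian.

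The group $\Gamma$ is generated by elements of $\cB$, namely those given by $\smat0{-1}10$, $T_1$ and ${\rm diag}(\varepsilon_i,\bar\varepsilon_i)$, where the $\varepsilon_i$ are the simple roots of ${\rm E}_8$ \cite[section 3.2]{KNP}. By (\ref{compat}) there is therefore a real linear map $\Phi$ of $\oct^2$ that preserves $\Oo^2$ and satisfies $(\Phi\psi)(\Phi\psi)^\dagger=g(\psi\psi^\dagger)$. The map $\psi\mapsto M^{-1}(\Phi\psi)$ preserves $\psi\psi^\dagger$. It thus has the form $(x,y)\mapsto(C_1x,C_2y)$, with isometries $C_1,C_2$ such that $(C_1x)\overline{(C_2y)}=x\bar y$.

Put $\varepsilon=C_2(1)$. Taking first $y=1$ and then $x=1$, we see that $C_1$ and $C_2$ are both right multiplication by $\varepsilon$. Taking $x=ay$ then gives $(ay)\varepsilon=a(y\varepsilon)$ for all $a,y\in\oct$. Hence $\varepsilon$ is real, and $\varepsilon=\pm1$. So $M\psi=\pm\Phi\psi$, and the columns of $M$ lie in $\Oo^2$.
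\qed

The set $\cB$ contains the identity and is closed under inversion. By the lemma it is also stable under multiplication, on either side, by elements of $\Gamma$ that fix $I$ pointwise. Examples are the $[M]$ with $M\in{\rm SL}(2,\Z)$.

\subsection{Nesting depth}

The \emph{depth} $\ell(g)$ of $g\in\Gamma$ is the least $k\ge1$ with $g\in\cB^k$. It is the least number of transformations (\ref{flt}) with commuting octavian coefficients and $ad-bc=1$ whose composition is $g$.

\begin{thm}\label{main}
Let $\Gamma=W^+({\rm E}_{10})$ and $\Gamma_\infty=W^+({\rm E}_9)$.
\begin{itemize}
\item[\rm(a)] Every coset $g\Gamma_\infty$ contains an element of depth at most $7$. Some coset contains no element of smaller depth.
\item[\rm(b)] Every $g\in\Gamma$ satisfies
\begin{align}
r(g)\le\ell(g)\le\min\{r(g)+2,\,8\}.
\end{align}
The element $t_\zeta L_j$, which acts by $u+i\tau\mapsto ju+\zeta+i\tau$, has depth $8$.
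\end{itemize}
The optimal values $7$ and $8$ do not change if complex octavian matrices of determinant $-1$ are also admitted as factors.
\end{thm}

We do not decide whether the value $r(g)+2$ is attained when $2\le r(g)\le6$. We also make no claim of optimality for matrices of non-real determinant, which violate (\ref{compat}).

Part (a) shortens the octavian Euclidean algorithm to seven steps.

\begin{cor}
Let $a,c\in\Oo$ be right coprime in the sense of \cite{KNP}, that is, let a right Euclidean algorithm for $(a,c)$ end in a unit. Then there are a unit octavian $\varepsilon$ and complex octavian matrices $M_1,\dots,M_7$ of determinant one such that
\begin{align}
\binom ac=M_1\Big(M_2\Big(\cdots M_7\binom\varepsilon0\cdots\Big)\Big).
\end{align}
Six matrices do not always suffice.
\end{cor}

\Pf By \cite[Lemma 5.2]{KNP}, the matrices $\psi\psi^\dagger$ with $\psi$ a right coprime column make up the orbit of $-\delta$ under $\Gamma$. The octavian columns with $\psi\psi^\dagger=-\delta$ are the $\binom\varepsilon0$. Both claims now follow from (\ref{compat}) and Theorem~\ref{main}(a).
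\qed

For comparison we settle the corresponding question without integrality.

\begin{prop}\label{real}
The least number $k\ge1$ of complex matrices of determinant one needed to write $g\in{\rm SO}_0(1,9)$ in the form (\ref{nested}) is $\max\{r(g),1\}$. Its largest value is $7$.
\end{prop}

\Pf The lower bound is (\ref{subadd}), and we have already dealt with $r(g)\le1$. Let $r(g)\ge2$. Totally null subspaces of $V$ have dimension at most one, so there is $v\in I$ such that $y=gv-v$ has $q(y)\ne0$. The reflection $w_y$ maps $gv$ to $v$ and fixes every vector fixed by $g$. Choose $y'\in H_2(\R)$ with $q(y')q(y)>0$. Then $\beta=w_{y'}w_y$ lies in ${\rm SO}_0(1,9)$, with $r(\beta)\le1$ and $r(\beta g)<r(g)$, and we conclude by induction. Finally, $r(L_j)=7$.
\qed

\section{A reduction algorithm}\label{sec:red}

The Euclidean algorithm lowers a norm, which can be arbitrarily large. The algorithm of this section instead lowers the rank of a lattice, which is at most eight.

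\subsection{Division steps}

Let $x\in\Oo$, and let $\gamma$ be a non-zero rational integer prime to $|x|^2$. Choose $A,B\in\Z$ with $A|x|^2-B\gamma=1$. We call
\begin{align}\label{step}
\beta=\left[\mat xB\gamma{A\bar x}\right]\in\cB
\end{align}
a \emph{division step} for $(x,\gamma)$. Any complex matrix of determinant one with lower left entry $\gamma$ can be factorized as
\begin{align}\label{bruhat}
\left[\mat ab\gamma d\right]=t_{a/\gamma}\,\sigma_\gamma\,t_{d/\gamma},\qquad
\sigma_\gamma=\left[\mat0{-1/\gamma}\gamma0\right].
\end{align}
Since $\gamma$ is real, $\sigma_\gamma$ fixes $I$ pointwise. A first consequence of (\ref{bruhat}) is that translations can be moved through division steps.

\begin{lemma}\label{exchange}
If $\beta$ is a division step, then $\beta\cT\subset\cT\cB$. In particular, $\beta^{-1}g\in\cT\cB^k$ implies $g\in\cT\cB^{k+1}$.
\end{lemma}

\Pf For $\mu\in\Oo$ put $d=A\bar x+\gamma\mu$ and $a=|x|^2\bar d$. Then $ad=|x|^2|d|^2$ is a rational integer congruent to $A^2|x|^4\equiv1$ modulo $\gamma$. So $M=\smat a{(ad-1)/\gamma}\gamma d$ defines an element of $\cB$. Moreover, $\mu'=(x-a)/\gamma=-Bx-|x|^2\bar\mu$ is an octavian. By (\ref{bruhat}),
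\[
\beta t_\mu=t_{x/\gamma}\,\sigma_\gamma\,t_{d/\gamma}=t_{\mu'}[M].
\]
\qed

\subsection{The Wall form}

To $g\in\Gamma$ we attach the primitive sublattice
\begin{align}
Y_g=\Lambda\cap\big((g-1)I+\R\delta\big),\qquad n(g)={\rm rank}\,Y_g\le r(g)+1 .
\end{align}

\begin{lemma}\label{base}
For every $g\in\Gamma$ there is $\mu\in\Oo$ with $r(t_\mu g)\le n(g)-1$. In particular, $n(g)\le2$ implies $g\in\cT\cB$.
\end{lemma}

\Pf The $v\in\Ee$ with $(g-1)v\in\R\delta$ form a primitive sublattice of $\Oo$ of rank $8-n(g)$. On it we have $gv=v+\lambda(v)\delta$ with an integral linear form $\lambda$. As $\Oo$ is unimodular, $\lambda=\ip\cdot\mu$ for some $\mu\in\Oo$. By (\ref{transl}), $t_\mu g$ fixes this sublattice pointwise. The last claim follows from Lemma~\ref{rankone}.
\qed

We write $Y=Y_g$ and define a bilinear form $\omega$ on the real span of $Y$ by
\begin{align}\label{omega}
\omega\big(y,\,(g-1)v+k\delta\big)=\ip y{k\delta-v}\qquad(v\in I,\ k\in\R).
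\end{align}
This is Wall's construction \cite{Wall}, restricted to $I$ and extended by the null direction $\delta$. In general $\omega$ is neither symmetric nor integral.

\begin{lemma}\label{wall}
The form $\omega$ is well defined and is rational on $Y$. It satisfies
\begin{align}\label{omegaprop}
\omega(y,y)=q(y),\qquad\omega(\delta,y)=0,\qquad\omega(y,\delta)=\ip y\delta .
\end{align}
Let $p$ be a prime, and let $\Z_{(p)}$ be the ring of rationals with denominator prime to $p$. Then, for $y\in Y$,
\begin{align}\label{kernel}
\omega(y,Y)\subset p\Z_{(p)}\quad\Rightarrow\quad y\in\Z\delta+pY .
\end{align}
The left and right kernels of $\omega$ on $\Q Y$ are one-dimensional.
\end{lemma}

\Pf Suppose that $(g-1)v+k\delta=0$, so that $gv=v-k\delta$. This vector is orthogonal to $\delta$, and for $v'\in I$ we have
\[
\ip{gv'-v'}{gv}=\ip{v'}v-\ip{v'}{v-k\delta}=0 .
\]
So (\ref{omega}) is well defined. It is rational on $Y$, because $v$ and $k$ can be chosen rational there. For $y=(g-1)v+k\delta$, the equation $q(v+y-k\delta)=q(gv)=q(v)$ gives $q(y)=\ip y{k\delta-v}$. This is the first identity in (\ref{omegaprop}), and the other two are immediate.

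Under the hypothesis of (\ref{kernel}), $y$ is orthogonal modulo $p$ to $\delta$ and to $\Ee$. Since $\Oo$ is unimodular, it follows that $y\equiv\alpha\delta+c\,\theta$ modulo $p\Lambda$, with $\alpha,c\in\Z$. Then $c^2\equiv q(y)=\omega(y,y)\equiv0$, and hence $y-\alpha\delta\in Y\cap p\Lambda=pY$.

The left kernel of $\omega$ in $Y$ is a primitive sublattice containing $\delta$. By (\ref{kernel}) it has rank one. The right kernel has the same rank.
\qed

Polarizing the first identity gives $\omega(y,z)+\omega(z,y)=\ip yz$. For $y\in Y$ we put
\begin{align}
H_y=\{z\in Y:\omega(y,z)=0\},\qquad\xi_y=q(y)\,\delta-\ip y\delta\,y .
\end{align}
By (\ref{omegaprop}) we have $\xi_y\in H_y$. We call $y$ \emph{admissible} if $\ip y\delta$ is non-zero and prime to $q(y)$. The next lemma shows that a division step replaces $(Y,\delta)$ by $(H_y,\xi_y)$.

\begin{lemma}\label{descent}
Let $y=\alpha\delta+\gamma\delta'+x\in Y$ be admissible. Then there is a division step $\beta$ for $(x,\gamma)$, and $g'=\beta^{-1}g$ satisfies
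\begin{align}
\beta\,Y_{g'}=H_y,\qquad\beta\delta=\xi_y,\qquad n(g')=n(g)-1 .
\end{align}
\end{lemma}

\Pf The step exists because $|x|^2\equiv q(y)$ modulo $\gamma$. From the first column of (\ref{step}) we read off
\begin{align}\label{betadelta}
\beta\delta=|x|^2\delta-\gamma^2\delta'-\gamma x=\xi_y .
\end{align}
For $v\in I$, equations (\ref{bruhat}) and (\ref{transl}) give $\beta v\equiv t_{x/\gamma}v$ modulo $\R\xi_y$. Since $\ip vx=\ip vy$, we obtain
\[
(g-\beta)v\equiv(g-1)v+\gamma^{-1}\ip vy\,\delta\pmod{\R\xi_y}.
\]
By (\ref{omega}), the vectors on the right make up exactly the kernel of $\omega(y,\cdot)$ in $\R Y$. This kernel contains $\xi_y$, and it is a hyperplane because $\omega(y,\delta)=\gamma\ne0$. Therefore $\beta Y_{g'}=\Lambda\cap((g-\beta)I+\R\xi_y)=H_y$.
\qed

\subsection{Regular elements}

There is no admissible vector if $Y$ is orthogonal to $\delta$, or if $q$ vanishes on $Y$ modulo some prime. We need conditions that exclude these cases and can be passed on from one step to the next. For a sublattice $H\subset\Lambda$ and a vector $\xi\in H$, consider the following.
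\begin{itemize}
\item[$(R_\infty)$] $\ip H\xi\ne0$.
\item[$(R_p)$] For an odd prime $p$: some $z\in H$ has $q(z)$ prime to $p$.
\item[$(R_2)$] Either $\ip H\xi\not\subset2\Z$, or some $\nu\in H$ has $q(\nu)$ odd and $\ip H\nu\subset2\Z$.
\end{itemize}
We call $g\in\Gamma$ \emph{regular} if $(Y_g,\delta)$ satisfies $(R_\infty)$ and $(R_p)$ for all primes $p$. This holds, for instance, if $\ip{Y_g}\delta=\Z$.

\begin{prop}\label{regular}
If $g$ is regular, then $g\in\cT\cB^{n(g)-1}$.
\end{prop}

\Pf We use induction on $n=n(g)$. By $(R_\infty)$ we have $n\ge2$, and the case $n=2$ is Lemma~\ref{base}. Let $n\ge3$.

For each prime $p$ there is $y_p\in Y$ with $p\nmid q(y_p)$. This is clear except under the first alternative of $(R_2)$, where we take $y$ with $\ip y\delta$ odd and use $y$ or $y+\delta$. Since $n\ge3$, there is also $z\in Y\cap\delta^\perp$ outside $\R\delta$, and it has $q(z)>0$. We may thus apply Lemma~\ref{sieve} to $\ip\cdot\delta$ and $q$. It provides an admissible $y$ congruent to $y_p$ modulo $p^kY$ for all $p$ in any given finite set $\cS$, with any given $k$. If $n=3$, the claim now follows from Lemmas~\ref{descent}, \ref{base} and \ref{exchange}.

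Let $n\ge4$. By Lemmas~\ref{descent} and \ref{exchange} and the induction hypothesis, it is enough to choose the admissible vector $y$ so that $(H_y,\xi_y)$ satisfies $(R_\infty)$ and all $(R_p)$.

By $(R_\infty)$ the space $\R Y$ contains a Lorentzian plane, so it is non-degenerate. Let $\cS$ consist of $2$ and the primes dividing the discriminant of $Y$. For $p\notin\cS$ the space $Y/pY$ is non-degenerate of dimension at least four, and $q$ vanishes on none of its hyperplanes. So $(R_p)$ holds for $H_y$ automatically. For $p\in\cS$, Lemma~\ref{local} allows us to choose $y_p$ and $k$ such that $(H_y,\xi_y)$ satisfies $(R_p)$ whenever $y\equiv y_p$ modulo $p^kY$.

It remains to secure $(R_\infty)$. Let $\Q\eta$ be the right kernel of $\omega$, and let $\Pi=\Q\delta+\Q\eta$, a proper subspace of $\Q Y$. We move $y_2$ off $\Pi$ within its class modulo $2^kY$, and then increase $k$ so that the new class of $y_2$ does not meet $\Pi$. The resulting admissible vector $y$ lies outside $\Pi$. Put $\gamma=\ip y\delta$, and suppose that $\ip{H_y}{\xi_y}=0$. Then $\ip{\xi_y}\cdot$ is a multiple of $\omega(y,\cdot)$ on $Y$, and evaluation at $\delta$ shows that the factor is $-\gamma$. By (\ref{omegaprop}) we also have $\omega(\xi_y,\cdot)=-\gamma\,\omega(y,\cdot)$. Hence
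\[
\omega(\cdot,\xi_y)=\ip{\xi_y}\cdot-\omega(\xi_y,\cdot)=0 .
\]
Thus $\xi_y\in\Q\eta$ and $y\in\Pi$, a contradiction.
\qed

\subsection{Making an element regular}

An element that is not regular can be made so at the price of one more division step.

\begin{prop}\label{prepare}
If $g\in\Gamma$ and $\ip{g\Ee}\delta\ne0$, then $g\in\cT\cB^{r(g)+1}$.
\end{prop}

\Pf By Lemma~\ref{rankone} we may assume $r=r(g)\ge2$. Let $F\subset\Ee$ be the lattice of vectors fixed by $g$, and let $P=\Oo\cap F^\perp$, which has rank $r+1$. For $x\in P$, the division step $\beta_x=[\smat x{-1}10]$ fixes $F$ pointwise, and
\[
\beta_x\delta=|x|^2\delta-\delta'-x .
\]
The linear form $v\mapsto\ip{gv}\delta$ on $\Ee/F\cong\Z^r$ is non-zero. Choose $v_1,v_2\in\Ee$ such that $v_1$ is primitive modulo $F$ and $\ip{gv_1}\delta=0\ne\ip{gv_2}\delta$. Put
\[
\lambda(x)=\ip{gv_1}{\beta_x\delta},\qquad Q(x)=\ip{gv_2}{\beta_x\delta}.
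\]
Then $\lambda$ has degree at most one, and the quadratic part of $Q$ is definite.

The lattice $F+\Z gv_1=g(F+\Z v_1)$ is primitive in the unimodular lattice $\Lambda$. So $\ip{gv_1}\cdot$ takes the value $1$ on $\Lambda\cap F^\perp=\Z\delta+\Z\delta'+P$. This lattice is generated by $\delta$ and the $\beta_x\delta$, and therefore the values of $\lambda$ have no common prime factor. The linear part of $\lambda$ has a non-zero kernel on $P$. Lemma~\ref{sieve} now gives $x\in P$ with $\lambda(x)$ and $Q(x)$ coprime.

For $g'=\beta_x^{-1}g$ we get $\ip{(g'-1)\Ee}\delta=\ip{g\Ee}{\beta_x\delta}=\Z$, so $g'$ is regular. As $g'$ fixes $F$, we have $n(g')\le r+1$. The claim follows from Proposition~\ref{regular} and Lemma~\ref{exchange}.
\qed

\section{Factorizations in $W^+({\rm E}_{10})$}\label{sec:upper}

To reach the optimal bounds we must avoid the extra step of Proposition~\ref{prepare} when $n(g)=8$. In this case the odd primes cause no difficulty. The space $Y_g/pY_g$ is an eight-dimensional subspace of the non-degenerate ten-dimensional space $\Lambda/p\Lambda$, so $q$ cannot vanish on it. Hence
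\begin{align}\label{eight}
n(g)=8,\quad\ip{g\Ee}\delta\ne0,\quad(R_2)\text{ for }(Y_g,\delta)
\qquad\Rightarrow\qquad g\in\cT\cB^7 .
\end{align}
We will arrange $(R_2)$ by means of $W^+({\rm E}_8)$ for cosets, and by means of ${\rm SL}(2,\Z)$ for elements.

\subsection{Cosets of $W^+({\rm E}_9)$}

We show that every $g\in\Gamma$ lies in $\Gamma_\infty\cB^7$. Taking inverses then gives the upper bound in Theorem~\ref{main}(a). We may multiply $g$ on the left by elements of $\Gamma_\infty$. This does not change the ideal $\ip{g\Ee}\delta\subset\Z$, and we distinguish three cases according to this ideal.

\medskip\noindent
\emph{The ideal is zero.} Then $-g^{-1}\delta$ is a primitive, positive semidefinite matrix of rank one in $\Lambda_0$. It thus equals $\smat{a^2}{ac}{ac}{c^2}$ with coprime $a,c\in\Z$. So $g^{-1}\delta=[M]\delta$ for some $M\in{\rm SL}(2,\Z)$, and $g\in\Gamma_\infty\cB$.

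\medskip\noindent
\emph{The ideal contains an odd number.} Then the first alternative of $(R_2)$ holds. If $n(g)=8$ we apply (\ref{eight}). If $n(g)\le7$, we use Lemma~\ref{base} to arrange $r(g)\le6$ and apply Proposition~\ref{prepare}.

\medskip\noindent
\emph{The ideal is non-zero and contained in $2\Z$.} For $v\in\Ee$ write $gv=\alpha\delta+\gamma\delta'+x$. Since $\gamma$ is even, $v\mapsto x$ induces a linear map $\varphi:\Ee/2\Ee\to\Oo/2\Oo$ that preserves $q$. A vector in its kernel lies in the radical of the bilinear form and has $q=0$. That radical is spanned by $\nu_0$, and $q(\nu_0)$ is odd, so $\varphi$ is injective.

By Witt's theorem $\varphi$ extends to an isometry of the non-degenerate quadratic space $\Oo/2\Oo$. The group $W({\rm E}_8)$ maps onto the orthogonal group of this space \cite[chapter VI, \S4, exercise 1]{Bou}. So $\varphi$ is induced by some $h\in W({\rm E}_8)$. As $w_\theta$ fixes $\Ee$ pointwise, we may take $h$ even. After replacing $g$ by $L_\zeta h^{-1}g$ we have
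\begin{align}
(g-1)v\equiv(\zeta-1)v=\zeta^2v\pmod{2\Lambda+\Z\delta}\qquad(v\in\Ee).
\end{align}
The image of $Y_g$ in $\Lambda/2\Lambda$ therefore contains the image of $\zeta^2\Ee+\Z\delta$. The latter has dimension eight, so the two images are equal and $n(g)=8$. Multiplication by $\zeta^2$ is an isometry, so $\nu=(g-1)\nu_0$ satisfies the second alternative of $(R_2)$. Now (\ref{eight}) applies.

\subsection{Arbitrary elements}

We turn to the inequalities in Theorem~\ref{main}(b). The lower bound $\ell(g)\ge r(g)$ is (\ref{subadd}). For the upper bound we may assume $r=r(g)\ge2$.

Suppose first that $gI=I$. Then $g$ restricts to an isometry of $\Ee$, that is, to an element of $W({\rm E}_7)$. An element of a finite Weyl group whose fixed space has codimension $r$ is a product of $r$ reflections in roots \cite[Lemma 2]{Ca}. For a root $\alpha\in\Ee$, the element $w_\alpha w_\theta$ lies in $\cB$ and agrees with $w_\alpha$ on $I$. So $g$ is a product of $r$ elements of $\cB$ and an element fixing $I$ pointwise. The latter can be absorbed into its neighbour, and $\ell(g)=r$.

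Now suppose that $gI\ne I$, and put $Y^0=\Lambda\cap(g-1)I$. Then $\ip{Y^0}{\Lambda_0}\ne0$. We claim that there are coprime integers $a,c$ for which $\delta_1=-\smat{a^2}{ac}{ac}{c^2}$ has the following properties:
\begin{itemize}
\item[(i)] $\ip{Y^0}{\delta_1}\ne0$;
\item[(ii)] $\delta_1\notin Y^0$;
\item[(iii)] $\ip{Y^0}{\delta_1}\not\subset2\Z$, unless $\ip{Y^0}{\Lambda_0}\subset2\Z$.
\end{itemize}
Condition (i) excludes at most two ratios $a:c$. A vector $y=(g-1)v$ in $\Lambda_0$ has $q(y)=-\ip yv=0$. So $Y^0\cap\Lambda_0$ is totally null, and (ii) excludes at most one ratio. The three non-zero classes of $(a,c)$ modulo $2$ give a basis of $\Lambda_0/2\Lambda_0$, so (iii) holds on at least one of these classes. Each class contains infinitely many ratios, and the claim follows.

Write $\delta_1=[M]\delta$ with $M\in{\rm SL}(2,\Z)$, and replace $g$ by $[M]^{-1}g$. This changes neither $r(g)$ nor $\ell(g)$, and it replaces $Y^0$ by $[M]^{-1}Y^0$. We may therefore assume (i)--(iii) with $\delta_1=\delta$. By (i) and Proposition~\ref{prepare} we have $g\in\cT\cB^{r+1}\subset\cB^{r+2}$. This settles the case $r\le6$.

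Let $r=7$. Then $n(g)=8$ by (ii). If $\ip{Y^0}\delta\not\subset2\Z$, the first alternative of $(R_2)$ holds. Otherwise, by (iii), the image of $Y^0$ in $\Lambda/2\Lambda$ is orthogonal to that of $\Lambda_0$. It has dimension seven, so it equals the image of $\Ee$. Then $Y_g$ has the same image as $\Ee+\Z\delta$, and any $\nu\in Y_g$ congruent to $\nu_0$ satisfies the second alternative of $(R_2)$. In both cases (\ref{eight}) gives $g\in\cT\cB^7\subset\cB^8$.

\section{Optimality}\label{sec:lower}

We first dispose of the matrices of determinant $-1$. The transformation $[{\rm diag}(1,-1)]$ is $L_{-1}\in\Gamma_\infty$, and it normalizes $\cB$. A complex octavian matrix of determinant $-1$ is the product of one of determinant one with ${\rm diag}(1,-1)$. Hence a nested product of $k$ complex octavian matrices of determinant $\pm1$ lies in $\cB^k\cup\cB^kL_{-1}$. To complete the proof of Theorem~\ref{main} it thus suffices to show that
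\begin{align}\label{toshow}
\Gamma\ne\cB^6\,\Gamma_\infty\qquad\text{and}\qquad t_\zeta L_{\pm j}\notin\cB^7 .
\end{align}

\subsection{A coset that needs seven matrices}

For $h\in W^+({\rm E}_8)$, let $Z_h$ be the set of $g\in{\rm SO}_0(1,9)$ for which the linear map
\begin{align}
I\oplus\R\to V,\qquad(v,k)\mapsto g(hv+k\delta)-v
\end{align}
is not injective. This is an algebraic subset. It is proper, since for $g=L_jh^{-1}$ the map is $(v,k)\mapsto(j-1)v+k\delta$. As ${\rm SO}_0(1,9)$ is connected, the finite union of the $Z_h$ is again a proper algebraic subset.

The lattice $\Gamma\subset{\rm SO}_0(1,9)$ is Zariski dense by Borel's density theorem \cite{Bo}, so some $g\in\Gamma$ lies in no $Z_h$. By (\ref{transl}), no element $g\,t_\mu h$ of the coset $g\Gamma_\infty$ fixes a non-zero vector of $I$. All these elements have $r=7$, and hence depth at least seven. This is the first claim in (\ref{toshow}).

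\subsection{An element that needs eight matrices}

By Proposition~\ref{real}, an obstruction to depth seven must be arithmetic. We find one by passing to factorizations into affine reflections, of the kind studied in \cite{LMPS}. The real roots of ${\rm E}_9$ are the $y\in\Lambda\cap\delta^\perp$ with $q(y)=1$.

\begin{lemma}\label{affine}
Let $g\in\cB^k$ with $r(g)=k\ge1$, and suppose that $Z=(g-1)I$ is a positive definite subspace of $\delta^\perp$. Then $g$ agrees on $I$ with a product of $k$ reflections in real roots of ${\rm E}_9$.
\end{lemma}

\Pf Write $g=\beta_1\cdots\beta_k$ with $\beta_i\in\cB$. Since $r(\beta_2\cdots\beta_k)<r(g)$, some $v\in I$ is fixed by $\beta_2\cdots\beta_k$ but not by $g$. Then $(g-1)v=(\beta_1-1)v$ spans the line $(\beta_1-1)I$, which therefore lies in $Z$. Let $y=\alpha\delta+x$ be a primitive vector of $\Lambda$ on this line, so that $q(y)=|x|^2>0$.

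As $\Oo$ is unimodular, there is a non-real octavian $c$ with $\beta_1v=v-\ip vc\,y$ for all $v\in I$. The identity $q(\beta_1v)=q(v)$ gives $\ip vy=q(y)\ip vc$ on $I$, that is, ${\rm Im}\,x=q(y)\,{\rm Im}\,c$. Since $|c|^2$ and $2\,{\rm Re}\,c$ are integers, we have $|{\rm Im}\,c|^2\ge\frac34$. Thus
\[
q(y)=|x|^2\ge\tfrac34\,q(y)^2,
\]
which forces $q(y)=1$. So $y$ is a real root of ${\rm E}_9$, and $\beta_1$ agrees with $w_y$ on $I$. This proves the case $k=1$.

For $k\ge2$ put $g'=w_\theta w_yg$. The element $w_\theta w_y\beta_1\in\Gamma$ fixes $I$ pointwise, so $g'\in\cB^{k-1}$, and $r(g')=k-1$ by (\ref{subadd}). Moreover $(g'-1)I=w_\theta(w_yg-1)I\subset w_\theta Z$ is a positive definite subspace of $\delta^\perp$. By induction $g'$ agrees on $I$ with a product $w$ of $k-1$ reflections in real roots of ${\rm E}_9$. Then $g$ agrees on $I$ with $w_y(w_\theta w\,w_\theta)$, which is a product of $k$ such reflections.
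\qed

Now let $g=t_\zeta L_{\pm j}$, and suppose that $g\in\cB^7$. For $v\in I$ we have $(g-1)v\equiv(\pm j-1)v$ modulo $\R\delta$. This vector is orthogonal to $\delta$ and has $q=2|v|^2$, so the lemma applies with $k=7$. We obtain
\begin{align}
g=w_{y_1}\cdots w_{y_7}\,h,
\end{align}
where $h$ is an odd element of $W({\rm E}_9)$ that fixes $I$ pointwise. Write $h=t_mh_0$ with $m\in\Oo$ and $h_0\in W({\rm E}_8)$. By (\ref{transl}), $h_0$ fixes $I$ and $m$ is orthogonal to $I$. Hence $h_0=w_\theta$ and $m\in\Z$.

Consider the usual affine action of $W({\rm E}_9)$ on $\oct$, in which $t_\mu$ acts by $u\mapsto u+\mu$. There $h$ is the reflection $u\mapsto m-\bar u$, whose mirror is $2\,{\rm Re}\,u=m$. So $g:u\mapsto\pm ju+\zeta$ is a product of eight affine reflections. Its linear part fixes no non-zero vector, so the eight mirrors have linearly independent normals and meet in a point. This point must be the unique fixed point of $g$,
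\begin{align}
u_0=(1\mp j)^{-1}\zeta=\tfrac12(1\pm j)\zeta .
\end{align}
But $2\,{\rm Re}\,u_0=\frac12$ is not an integer, so $u_0$ does not lie on the mirror of $h$. This contradiction proves the second claim in (\ref{toshow}) and completes the proof of Theorem~\ref{main}.

\appendix

\section{Congruence conditions}

Here we supply the two lemmas used in section~\ref{sec:red}. The first is an elementary instance of the passage from local to global coprimality.

\begin{lemma}\label{sieve}
Let $P$ be a free abelian group of finite rank. Let $\lambda\ne0$ and $Q$ be polynomials on $P$ with integer coefficients, of degrees at most one and at most two. Suppose that at some $z\in P$ the linear part of $\lambda$ vanishes, while the quadratic part $Q_2$ of $Q$ does not. Suppose also that for every prime $p$ we are given $x_p\in P$ such that $\lambda(x_p)$ and $Q(x_p)$ are not both divisible by $p$.

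Then for any finite set $\cS$ of primes and any $k\ge1$ there is $x\in P$ such that
\[
\lambda(x)\ne0,\qquad\gcd(\lambda(x),Q(x))=1,\qquad x\equiv x_p\bmod p^kP\quad(p\in\cS).
\]
\end{lemma}

\Pf Enlarge $\cS$ so that it contains the prime divisors of $2Q_2(z)$. By the Chinese remainder theorem, the solutions of the congruences form a coset of a sublattice of finite index. Choose $x_0$ in this coset with $\lambda(x_0)\ne0$. We take $x=x_0+sz$ with $s\in\Z$, so that $\lambda(x)=\lambda(x_0)$.

For $p\in\cS$ we require $p^k\mid s$. For each of the finitely many $p\notin\cS$ dividing $\lambda(x_0)$, the polynomial $Q(x_0+sz)$ in $s$ has degree two modulo $p$, and $p\ge3$. We require that $s$ is not one of its roots modulo $p$. These conditions are compatible, and any solution $s$ will do.
\qed

The second lemma shows that each condition $(R_p)$ can be preserved by a step of the algorithm.

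\begin{lemma}\label{local}
Let $Y=Y_g$ have rank $n\ge4$, and let $(Y,\delta)$ satisfy $(R_p)$ for a prime $p$. Then there are $y_p\in Y$ with $p\nmid q(y_p)$ and $k\ge1$ such that $(H_y,\xi_y)$ satisfies $(R_p)$ for all $y\equiv y_p$ modulo $p^kY$.
\end{lemma}

\Pf A tilde denotes the image in $\tilde Y=Y/pY$. We call $y\in Y$ \emph{anisotropic} if $p\nmid q(y)$, and \emph{tame} if $\omega(y,Y)\subset\Z_{(p)}$. The tame vectors form a subgroup containing $\delta$.

Let $y$ be anisotropic. Since $\omega(y,y)=q(y)$ is prime to $p$, there is a unique $a\ge0$ such that $p^a\omega(y,\cdot)$ is $p$-integral and non-zero modulo $p$. The hyperplane $\tilde H_y$ is the kernel of this reduction. Hence $\tilde H_y$ and $\tilde\xi_y$ do not change when $y$ is altered by an element of $p^kY$ with $k$ large. Condition $(R_p)$ depends only on $\tilde H_y$ and $\tilde\xi_y$, so it is enough to find one anisotropic $y$ for which it holds. We will use two observations.
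\begin{itemize}
\item[(A)] If $y$ is anisotropic and not tame, then $\tilde H_y$ contains $\tilde y$, and it contains $\tilde z$ for every tame $z$. Indeed $a\ge1$, while $\omega(y,y)$ and $\omega(y,z)=\ip yz-\omega(z,y)$ are $p$-integral.
\item[(B)] If $y,y'$ are anisotropic and tame, and $\tilde H_y=\tilde H_{y'}$, then $\tilde y'\in\F_p^\times\tilde y+\F_p\tilde\delta$. Indeed $\omega(y'-cy,\cdot)$ vanishes modulo $p$ for some integer $c$ prime to $p$, and (\ref{kernel}) applies.
\end{itemize}

\noindent\emph{Case 1: $p$ is odd.} If some anisotropic vector is not tame, we are done by (A). So assume that all of them are tame, and fix one, $y_0$. Choose $z_1,z_2\in Y$ such that $\tilde\delta,\tilde y_0,\tilde z_1,\tilde z_2$ are linearly independent. The polynomial $q(z_i+sy_0)$ in $s$ has at most two roots modulo $p$, so there are anisotropic vectors $y_i=z_i+s_iy_0$ for $i=1,2$. By (B), the three hyperplanes $\tilde H_{y_0},\tilde H_{y_1},\tilde H_{y_2}$ are distinct. A non-zero quadratic form vanishes on at most two hyperplanes, so one of the three satisfies $(R_p)$.

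\medskip\noindent
\emph{Case 2: $p=2$ and $\ip Y\delta\not\subset2\Z$.} Let $\Sigma$ be the set of anisotropic $y$ with $\ip y\delta$ odd. If $\ip z\delta$ is odd, then exactly one of $z$ and $z+\delta$ lies in $\Sigma$. Hence $\Sigma$ and $\delta$ generate $Y$, and $\tilde\Sigma$ has $2^{n-2}$ elements. For $y\in\Sigma$ we have $\tilde\xi_y=\tilde y+\tilde\delta$, and $\ip{\xi_y}\delta$ is odd. If some $y\in\Sigma$ is not tame, then $\tilde\delta\in\tilde H_y$ by (A), and the first alternative of $(R_2)$ holds.

Otherwise all of $Y$ is tame, and $\omega$ reduces to a bilinear form on $\tilde Y$. By (\ref{kernel}) its left kernel is a line, and therefore so is its right kernel. Suppose that $y\in\Sigma$ and $\ip{H_y}{\xi_y}\subset2\Z$. The non-zero linear forms $\ip{\xi_y}\cdot$ and $\omega(y,\cdot)\equiv\omega(\xi_y,\cdot)$ on $\tilde Y$ then have the same kernel, so they are equal. This means that $\tilde\xi_y$ is the non-zero vector of the right kernel. At most one element of $\tilde\Sigma$ is excluded in this way, and any other one will do.

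\medskip\noindent
\emph{Case 3: $p=2$ and some anisotropic $\nu\in Y$ has $\ip Y\nu\subset2\Z$.} The second alternative of $(R_2)$ holds for $H_y$ as soon as $\tilde\nu\in\tilde H_y$. By (A) we achieve this with $y=\nu$ if $\nu$ is not tame. If $\nu$ is tame, we achieve it with any anisotropic $y$ that is not tame. So assume that all anisotropic vectors are tame. Since $q(z+\nu)\equiv q(z)+1$ modulo $2$, the anisotropic vectors generate $Y$ and fill exactly half of $\tilde Y$. In particular all of $Y$ is tame.

If $\omega(y,\nu)\equiv0$ modulo $2$ for some anisotropic $y$, then again $\tilde\nu\in\tilde H_y$. If there is no such $y$, then by counting the anisotropic classes form the affine hyperplane $\omega(\cdot,\nu)=1$. Thus $q$ is a linear function on $\tilde Y$, and $\ip YY\subset2\Z$. The anisotropic vectors of $\tilde Y$ fall into $2^{n-2}\ge2$ classes modulo $\tilde\delta$. By (B) there is an anisotropic $y$ with $\tilde H_y\ne\ker q$. Then $H_y$ contains an anisotropic vector, and this vector satisfies the second alternative of $(R_2)$.
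\qed

\end{document}
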